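\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\lamin}{\lambda_{\min}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[The first conformal Dirac eigenvalue on tori]
{The first conformal Dirac eigenvalue on tori and the omitted values
of the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a non-trivial spin structure on $T^2$, and let $\lamin$ be the
infimum of the first positive Dirac eigenvalue over the metrics of area one in
a conformal class. Ammann and Humbert proved that $\lamin$ is continuous on the
spin-conformal moduli space, with limits $0$ and $2\sqrt\pi$ at its two ends.
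Thus its supremum $\tau(T^2,\chi)$ equals $2\sqrt\pi$.

We give a short proof. The limit $2\sqrt\pi$ follows from an explicit lower
bound, obtained by estimating in two ways the area of the set of values
omitted by the Gauss map of an eigenspinor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a closed Riemannian spin manifold $(M,g,\chi)$ of dimension $n\ge2$,
and write $\lambda_1(D_g^2)$ for the bottom of the spectrum of its squared
Dirac operator. One sets
\[
\lamin(M,g,\chi)=\inf_{\tilde g\in[g]}
 \sqrt{\lambda_1(D_{\tilde g}^2)}\,\Vol(M,\tilde g)^{1/n},
\qquad
\tau(M,\chi)=\sup_{[g]}\lamin(M,g,\chi).
\]
By a result of Lott \cite{Lo86}, $\lamin$ is positive when $D_g$ is invertible.
It never exceeds its value on the round sphere \cite{Am03,AGHM08}, and for
$n=2$ this value is $2\sqrt\pi$ by B\"ar's inequality \cite{Ba92}. Part of the
interest of $\tau$ is that it bounds Schoen's $\sigma$-constant from above,
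through Hijazi's inequality \cite{Hij86}.

This article gives a simpler proof of the following theorem.

\begin{theorem}[Ammann--Humbert \cite{AH06}]\label{thm.tau}
Each of the three non-trivial spin structures $\chi$ on $T^2$ satisfies
$\tau(T^2,\chi)=2\sqrt\pi$.
\end{theorem}

The full result of \cite{AH06} says that $\lamin$ is a continuous function on
the spin-conformal moduli space, which tends to $0$ at one end and to
$2\sqrt\pi$ at the other. We prove all of this (Proposition~\ref{prop.cont} and
Theorem~\ref{thm.main}), with a rate of convergence.

The difficult part is the lower bound at the second end. In \cite{AH06} it
starts from Ammann's existence theorem \cite{Am09} for the critical equation
$D\psi=\lamin|\psi|^2\psi$. A covering argument and two successive cut-off
arguments then reduce it to B\"ar's inequality. The later surgery theorems
\cite{AH08,ADH09}, which generalize Theorem~\ref{thm.tau}, rest on the same
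existence theorem. So does the computation of $\lamin$ near the first end in
\cite{KMP24}. Explicit lower bounds on tori were given in \cite{Am04,AB02}, but
they involve curvature or distances and are not conformally invariant.

Our proof needs neither the existence theorem nor B\"ar's inequality. Take any
metric of area one and any eigenspinor $(\psi_1,\psi_2)$, with eigenvalue
$\Lambda$. Let $p$ be the fraction of the Riemann sphere formed by those $w$
for which $\psi_1-w\bar\psi_2$ has no zero. If the spinor vanishes nowhere,
these are the values omitted by its Gauss map $\psi_1/\bar\psi_2$. Counting
zeros with signs gives a lower bound for $p$. An antiperiodic function without
zeros has to wind around the origin, and this gives an upper bound. Together
they read
\[
1-\frac{\Lambda^2}{4\pi}\;\le\;p\;\le\;\frac{4y\Lambda^2}{\pi^2},
\]
where $y$ is a coordinate on the moduli space which tends to $0$ at the end in
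question. The tools are the area formula, Stokes' theorem, and the classical
fact that eigenspinors vanish only to finite order.

The resulting bound for $\Lambda$ appears to be new, but its ingredients have
a history. The first inequality is a variant of the Gauss map argument of
Chern and Lashof \cite{CL57}. Ferus, Leschke, Pedit and Pinkall \cite{FLPP01}
derived Dirac eigenvalue estimates by counting zeros. The Gauss map of an
eigenspinor, its antiholomorphic energy and the expansion in
Lemma~\ref{lem.zero} all occur in the work of Karpukhin, M\'etras and
Polterovich \cite{KMP24}. Averaging over values omitted by a Gauss map was used
to estimate conformal factors by M\"uller and \v Sver\'ak \cite{MS95}, see also
\cite{PT20}. Our proof of continuity is a perturbative form of Lott's
positivity argument \cite{Lo86}.

Section~\ref{sec.moduli} fixes the notation for spinors and for the moduli
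space, and Section~\ref{sec.results} contains the precise statements.
Section~\ref{sec.prelim} collects some known facts. The proofs of the main
results are in Section~\ref{sec.proof}.

\section{Spinors on $T^2$ and the spin-conformal moduli space}\label{sec.moduli}

By uniformization, every Riemannian $2$-torus has the form $(T,f^2|dz|^2)$,
where $T=\C/\Gamma$ and $f$ is smooth and positive. Integrals and norms on $T$
refer to the flat area element $dA$ unless stated otherwise. We use the standard
description of spinors on $T$, see \cite{Fr00}. A spin structure is a
homomorphism $\chi:\Gamma\to\{\pm1\}$, called non-trivial if $\chi\not\equiv1$.
A map $u$ on $\C$ is \emph{$\chi$-periodic} if $u(z+\gamma)=\chi(\gamma)u(z)$
for all $\gamma\in\Gamma$. Spinors are $\chi$-periodic maps $\psi:\C\to\C^2$,
and the flat Dirac operator is
\[
D(\psi_1,\psi_2)=2\,(\partial\psi_2,-\db\psi_1),
\qquad \partial=\partial/\partial z,\quad \db=\partial/\partial\bar z .
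\]

For $\omega=x+iy$ with $y>0$, let $T_\omega=\C/(\Z+\omega\Z)$ carry the spin
structure $\chi(1)=1$, $\chi(\omega)=-1$. We denote its invariant $\lamin$ by
$\lamin(\omega)$. Up to conformal maps preserving orientation and spin
structure, the tori with non-trivial spin structure are the $T_\omega$ with
$\omega$ in
\[
\cM_1=\bigl\{x+iy \;:\; y>0,\ \ |x|\le\tfrac12,\ \ x^2+y^2\ge|x|\bigr\}.
\]
The \emph{spin-conformal moduli space} results from gluing $x+iy$ to $-x+iy$
along $\partial\cM_1$, see \cite[Section 2]{AH06}. Its ends are $y\to\infty$
and $y\to0$. The latter is the same as $\omega\to0$, since $|x|\le2y^2$
on $\cM_1$.

For $\omega\in\cM_1$ we have
\begin{equation}\label{eq.lattice}
|2m\omega-n|\ge1\qquad\text{for all } m,n\in\Z \text{ with $n$ odd}.
\end{equation}
Indeed, with $a=2|x|\in[0,1]$, the condition $|\omega|^2\ge a/2$ gives
\[
|2m\omega-n|^2\ge 2am^2-2a|mn|+n^2
=(1-a)n^2+a\bigl(m^2+(|m|-|n|)^2\bigr)\ge1 .
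\]

In the real coordinates $(s,t)$ defined by $z=s+t\omega$,
\begin{equation}\label{eq.dbar}
\db=\frac{\omega\partial_s-\partial_t}{2iy},\qquad dA=y\,ds\,dt .
\end{equation}
The $\chi$-periodic Fourier modes are $e^{\pi i(2ms+nt)}$ with $m,n\in\Z$ and
$n$ odd. On such a mode $D$ acts by a Hermitian matrix with eigenvalues
\begin{equation}\label{eq.spec}
\pm\frac\pi y\,|2m\omega-n| .
\end{equation}

\section{Main results}\label{sec.results}

\begin{proposition}\label{prop.cont}
The function $\omega\mapsto\lamin(\omega)$ is positive and continuous
on $\cM_1$.
\end{proposition}

\begin{theorem}\label{thm.main}
For every $\omega=x+iy\in\cM_1$,
\begin{equation}\label{eq.main}
\frac{2\sqrt\pi}{\sqrt{1+16y/\pi}}\;\le\;\lamin(\omega)\;\le\;
\min\Bigl\{2\sqrt\pi,\ \frac{\pi}{\sqrt y}\Bigr\}.
\end{equation}
Consequently $\lamin:\cM_1\to(0,2\sqrt\pi]$ has a continuous extension to
$\cM_1\cup\{0,\infty\}$, with value $2\sqrt\pi$ at $0$ and value $0$
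at $\infty$.
\end{theorem}

The proofs of \eqref{eq.main} and of Theorem~\ref{thm.tau} do not use
Proposition~\ref{prop.cont}.

\section{Some preliminaries}\label{sec.prelim}

In this section $T=\C/\Gamma$ is any flat torus with a non-trivial spin
structure.

\medskip
\noindent{\bf Conformal change of the metric.}
Let $g=f^2|dz|^2$, so that $\Vol(T,g)^{1/2}=\|f\|_2$, and put
$\lambda(f)=\lambda_1(D_g^2)^{1/2}$. By conformal covariance
\cite{Hit74,Hij86}, $D_g$ is unitarily equivalent to $f^{-1/2}Df^{-1/2}$ on
$L^2(dA)$. Hence
\begin{equation}\label{eq.var}
\lambda(f)=\inf_{\psi\not\equiv0}\frac{\|f^{-1/2}D\psi\|_2}{\|f^{1/2}\psi\|_2}
=\bigl\|f^{1/2}D^{-1}f^{1/2}\bigr\|_{L^2\to L^2}^{-1},
\end{equation}
and there is a smooth spinor $\psi\not\equiv0$ with
$D\psi=\pm\lambda(f)f\psi$. The $\chi$-periodic map
$F=(F_1,F_2)=(\psi_1,\bar\psi_2)$ then satisfies
\begin{equation}\label{eq.F}
|\db F|=V|F|,\qquad\text{where } V=\tfrac12\lambda(f)f .
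\end{equation}

\begin{lemma}\label{lem.zero}
Near any zero $z_0$ of $F$ one has $F(z)=c\,(z-z_0)^k+O(|z-z_0|^{k+1})$ with
$k\ge1$ and $c\in\C^2\setminus\{0\}$. In particular, $F$ has finitely many
zeros on $T$.
\end{lemma}

\begin{proof}
Since $D^2\psi=\pm\lambda(f)D(f\psi)$, we have
$|\Delta\psi|\le C(|\psi|+|\nabla\psi|)$. By the unique continuation theorem
\cite{Ar57}, a smooth solution $\psi\not\equiv0$ of such an inequality on $\C$
has no zero of infinite order. Let $P$ be the first non-zero homogeneous term
in the Taylor series of $F$ at $z_0$, and let $k$ be its degree. By
\eqref{eq.F}, $\db F=O(|z-z_0|^k)$. So the term $\db P$ of degree $k-1$
vanishes, which means that $P=c\,(z-z_0)^k$.
\end{proof}

\noindent{\bf The upper bound.}
The next lemma is a special case of \cite{Am03,AGHM08}. On a flat torus the
usual test spinor proves it in a few lines.

\begin{lemma}\label{lem.upper}
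$\lamin(T,|dz|^2,\chi)\le2\sqrt\pi$.
\end{lemma}

\begin{proof}
The function $\rho=(1+|z|^2)^{-1}$ satisfies $\db\rho=-z\rho^2$,
$\int_\C\rho^2=\pi$ and $\int_\C\rho^3=\int_\C|z|^2\rho^3=\pi/2$. Given $R>0$,
rescale $\Gamma$ so that the disc $|z|\le 3R$ embeds in $T$. Choose a smooth
$f>0$ on $T$ with $f=\rho$ on $|z|\le2R$ and $\|f\|_2^2\le\pi$. Choose a smooth
function $0\le\eta\le1$ supported in $|z|\le2R$, with $\eta=1$ on $|z|\le R$
and $|\nabla\eta|\le2/R$. Extend $\varphi=(\eta\rho,0)$ $\chi$-periodically. On
the disc,
\[
f^{-1/2}|D\varphi|\le2|z|\rho^{3/2}+|\nabla\eta|\rho^{1/2},
\]
and the last term has $L^2$-norm $O(1/R)$. Also
$\|f^{1/2}\varphi\|_2^2\to\pi/2$ as $R\to\infty$. Thus \eqref{eq.var} gives
$\lambda(f)\|f\|_2\le2\sqrt\pi+o(1)$.
\end{proof}

\noindent{\bf Areas on the sphere.}
Let $d\mu=\pi^{-1}(1+|w|^2)^{-2}dA(w)$ be the round probability measure on
$\C\cup\{\infty\}=\C P^1$. For $v\in\C^2\setminus\{0\}$, the chordal distance
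between $[w:1]$ and $[v]$ is
\[
\delta(w,v)=\frac{|v_1-wv_2|}{\sqrt{1+|w|^2}\;|v|}.
\]
Both $\mu$ and $\delta$ are ${\rm U}(2)$-invariant. Reducing to $v=(0,1)$, one
finds Archimedes' formula $\mu\{\delta(\cdot,v)<r\}=r^2$ for $0\le r\le1$.
Therefore every measurable $\Omega\subset\C$ satisfies
\begin{equation}\label{eq.arch}
\int_\Omega\frac{d\mu(w)}{\delta(w,v)}
\le\int_0^\infty\min\{\mu(\Omega),r^{-2}\}\,dr=2\sqrt{\mu(\Omega)} .
\end{equation}

\section{Proof of the main results}\label{sec.proof}

\begin{proof}[Proof of Proposition~\ref{prop.cont}]
We use the coordinates $(s,t)$ and, in this proof only, the measure $ds\,dt$.
The spaces of spinors are then independent of $\omega$. By \eqref{eq.dbar} and
\eqref{eq.spec}, the flat Dirac operators $D_\omega:H^{1/2}\to H^{-1/2}$ form a
norm-continuous family of isomorphisms. Hence so do their inverses. The Sobolev
embedding $H^{1/2}\subset L^4$ and its dual $L^{4/3}\subset H^{-1/2}$ show that
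$D_\omega^{-1}:L^{4/3}\to L^4$ is norm-continuous in $\omega$. For a bounded
operator $A:L^{4/3}\to L^4$, H\"older's inequality gives
\[
N(A):=\sup_{f>0,\ \|f\|_2=1}\bigl\|f^{1/2}Af^{1/2}\bigr\|_{L^2\to L^2}
\le\|A\|_{L^{4/3}\to L^4},
\]
where $f$ runs over smooth functions. So $N$ is a continuous norm on these
operators. By \eqref{eq.var}, $\lamin(\omega)=\sqrt y\,/N(D_\omega^{-1})$,
which is positive and continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The flat torus $T=T_\omega$ has area $y$, and $\pi/y$ is one of its eigenvalues
by \eqref{eq.spec}. Together with Lemma~\ref{lem.upper}, this gives the upper
bound in \eqref{eq.main}.

For the lower bound, fix a conformal factor $f$, take $F$ and $V$ as in
\eqref{eq.F}, and put $\Lambda=\lambda(f)\|f\|_2=2\|V\|_2$. Define
\[
u_w=F_1-wF_2,\qquad
\Omega=\{w\in\C: u_w\text{ has no zero}\},\qquad p=\mu(\Omega).
\]
The functions $u_w$ are $\chi$-periodic, and $\Omega$ is open.

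\begin{step}\label{st1}
We have $1-p\le\Lambda^2/(4\pi)$.
\end{step}

The map $G=F_1/F_2$ is well defined and smooth on $\{F_2\ne0\}\subset T$. Its
Jacobian is $J=|\partial G|^2-|\db G|^2$, and by \eqref{eq.F}
\[
|\db G|=\frac{|F_2\db F_1-F_1\db F_2|}{|F_2|^2}
\le\frac{V|F|^2}{|F_2|^2}=V(1+|G|^2).
\]
On $K=\{J\le0\}$ we have $|J|\le|\db G|^2$. So the area formula yields
\[
\mu(G(K))\le\int_K\frac{|J|\,dA}{\pi(1+|G|^2)^2}
\le\frac1\pi\int_TV^2\,dA=\frac{\Lambda^2}{4\pi}.
\]
It remains to show that almost every $w\notin G(K)$ lies in $\Omega$.
Discarding finitely many $w$, we may assume that $c_1-wc_2\ne0$ for each of the
finitely many vectors $c$ of Lemma~\ref{lem.zero}. Let $z_0$ be a zero
of $u_w$.
\begin{itemize}
\item If $F(z_0)=0$, then $u_w=(c_1-wc_2)(z-z_0)^k+O(|z-z_0|^{k+1})$. So $z_0$
is an isolated zero of index $k\ge1$.
\item If $F(z_0)\ne0$, then $F_2(z_0)\ne0$ and $G(z_0)=w$, so that $J(z_0)>0$.
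So $z_0$ is an isolated zero of $u_w=F_2\cdot(G-w)$ of index $1$.
\end{itemize}
But the indices add up to $0$, by Stokes' theorem for the closed form
$du_w/u_w$ on $T$ minus small discs around the zeros. Hence $u_w$ has no zero.

\begin{step}\label{st2}
For every $w\in\Omega$ we have
$\displaystyle\int_T\frac{|\db u_w|}{|u_w|}\,dA\ge\frac\pi2$.
\end{step}

Write $u_w=e^h$ on $\C$. As $u_w$ is $\chi$-periodic, $h(z+1)=h(z)+2\pi im$ and
$h(z+\omega)=h(z)+\pi in$ with $m,n\in\Z$ and $n$ odd. By \eqref{eq.dbar},
\[
\int_T\frac{\db u_w}{u_w}\,dA
=\frac1{2i}\int_0^1\!\!\int_0^1(\omega\,\partial_sh-\partial_th)\,ds\,dt
=\frac\pi2\,(2m\omega-n).
\]
The claim follows from \eqref{eq.lattice}.

\begin{step}\label{st3}
We have $p\le4y\Lambda^2/\pi^2$.
\end{step}

We may assume $\Omega\ne\emptyset$, and then $F$ has no zero. For $w\in\Omega$,
the Cauchy--Schwarz inequality and \eqref{eq.F} give
\[
\frac{|\db u_w|}{|u_w|}\le\frac{\sqrt{1+|w|^2}\;V|F|}{|F_1-wF_2|}
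=\frac{V}{\delta(w,F)} .
\]
We integrate this over $\Omega\times T$. By Step~\ref{st2} and \eqref{eq.arch},
\[
\frac\pi2\,p\le\int_TV\int_\Omega\frac{d\mu(w)}{\delta(w,F)}\,dA
\le2\sqrt p\int_TV\,dA\le2\sqrt{py}\,\|V\|_2=\sqrt{py}\,\Lambda ,
\]
which proves the claim.

\medskip
Adding Steps~\ref{st1} and~\ref{st3}, we obtain
\[
1\le\Lambda^2\Bigl(\frac1{4\pi}+\frac{4y}{\pi^2}\Bigr).
\]
Since $f$ was arbitrary, this is the lower bound in \eqref{eq.main}. Both
bounds in \eqref{eq.main} tend to $2\sqrt\pi$ as $y\to0$ and to $0$ as
$y\to\infty$. With Proposition~\ref{prop.cont}, this gives the continuous
extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.tau}]
Uniformization and Lemma~\ref{lem.upper} give $\tau(T^2,\chi)\le2\sqrt\pi$. The
group ${\rm SL}(2,\Z)$ permutes the three non-trivial spin structures
transitively. Hence $\tau(T^2,\chi)\ge\lamin(iy)$ for every $y>0$, and we let
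$y\to0$ in \eqref{eq.main}.
\end{proof}

\end{document}
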